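\documentclass[11pt,reqno,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,esint,geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\hh}{\underline h}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\capa}{Cap}
\DeclareMathOperator{\rcapa}{cap}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}

\begin{document}
\title[Capacitary density and removability]{Capacitary density and a pointwise characterization of removable sets for Newton--Sobolev functions}
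\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a complete metric space with a doubling measure and a $(1,q)$--Poincar\'e inequality, $1\le q<\infty$. We prove that a set is removable for $N^{1,p}(X)$, $p\ge q$, if its lower $q$-capacity density is small at quasi every one of its own points. We also characterize removable sets by a condenser condition that is imposed only along a sequence of radii at each point.
\end{abstract}
\maketitle

\section{Introduction}

A set of measure zero is removable for a Sobolev class if deleting it from the domain creates no new Sobolev functions. In Euclidean spaces, closed removable sets can be described through condenser capacities \cite{Hed,Kols}, or as the sets whose complement supports a Poincar\'e inequality \cite{Kos,BBL}. These descriptions involve all locations and all scales, so one looks for criteria that involve only a sequence of small balls at each point. Porosity criteria of this kind were found by Koskela \cite{Kos} for subsets of a hyperplane, and by Koskela--Shanmugalingam--Tuominen \cite{KST} in metric spaces. See \cite{EM} for weighted Euclidean spaces.

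Lahti \cite[Theorem 1.1]{L} replaced porosity by capacity. He showed that in a complete doubling space with a $(1,1)$--Poincar\'e inequality, a set is removable for all $N^{1,p}$ if its lower $1$-capacity density is small at $1$-quasi every point of the space. A localized version is used in \cite{LL}. The proof goes through sets of finite perimeter, which ties it to the $(1,1)$--Poincar\'e inequality. Our first result covers every exponent and tests the density only on the set itself.

\begin{theorem}\label{thm:density}
Let $1\le q<\infty$, and let $(X,d,\mu)$ be a complete metric space with a doubling measure supporting a $(1,q)$--Poincar\'e inequality. There is $c_*>0$, depending only on $q$ and the doubling and Poincar\'e constants, with the following property. If $A\subset X$ is any set with
\begin{equation}\label{eq:density}
\liminf_{r\to0}\frac{\rcapa_q(A\cap B(x,r),B(x,2r))}{\rcapa_q(B(x,r),B(x,2r))}<c_*\quad\text{for $q$-q.e. }x\in A,
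\end{equation}
then $\mu(A)=0$, the space $X\setminus A$ supports a $(1,q)$--Poincar\'e inequality, and $A$ is removable for $N^{1,p}(X)$ for all $q\le p<\infty$.
\end{theorem}

We show in Section \ref{sec:disc} that no capacity of smaller exponent can be used here, and that the theorem reaches sets not covered by \cite{L} even for $X=\R^2$ and $q=1$.

Condition \eqref{eq:density} is not necessary for removability. To obtain a condition that is, we measure the complement of $A$ instead. Let $\lambda$ be the dilation constant in the Poincar\'e inequality, and let $\beta>0$ be small. For a measurable set $F\subset X$ and a ball $B=B(x,r)$, put
\begin{equation}\label{eq:kappa}
\kappa_p(F,B):=\inf\ r^p\fint_{2\lambda B}g^p\,d\mu .
\end{equation}
The infimum is over all measurable $u\colon 2\lambda B\to[0,1]$ such that $B\cap\{u=0\}$ and $B\cap\{u=1\}$ both have measure at least $\beta\mu(B)$, and over all upper gradients $g$ of $u$ in $F\cap2\lambda B$. Thus $\kappa_p(F,B)$ is the least normalized capacity, computed in $F$, of a condenser with two large plates in $B$.

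\begin{theorem}\label{thm:char}
Let $X$ be as in Theorem \ref{thm:density}. There is $\beta>0$, depending only on $q$ and the doubling and Poincar\'e constants, such that the following are equivalent whenever $q\le p<\infty$ and $A\subset X$ is a closed set, or more generally an $F_\sigma$ set, with $\mu(A)=0$.
\begin{enumerate}[\upshape(a)]
\item $A$ is removable for $N^{1,p}(X)$.
\item $X\setminus A$ supports a $(1,p)$--Poincar\'e inequality.
\item $\inf_B\kappa_p(X\setminus A,B)>0$, the infimum being over all balls.
\item $\limsup_{r\to0}\kappa_p(X\setminus A,B(x,r))>0$ for $q$-q.e. $x\in A$.
\end{enumerate}
For an arbitrary set $A$ with $\mu(A)=0$, conditions {\upshape(a)--(c)} are equivalent to each other and to
\begin{enumerate}
\item[\upshape(d$'$)] the upper limit in {\upshape(d)} is positive for $q$-q.e. $x\in X$, and bounded away from zero outside a set of measure zero.
\end{enumerate}
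\end{theorem}

The main implication is (d)$\Rightarrow$(b). In (d), both the radii and the lower bound may depend on the point, and no smallness is assumed. In $\R^n$ we can take $q=1$, so a set of $\mathcal H^{n-1}$-measure zero may be ignored for every $p$. The equivalence of (a) and (b) was proved in \cite{BBL} when $X\setminus A$ is $p$-path almost open; we do not need that hypothesis.

Both theorems rest on a covering inequality, Theorem \ref{thm:cover}. It controls the oscillation of a function on a ball by its oscillations on the balls of any covering, however different their radii. For $q=1$ this is a finite form of the Federer-type theorem of \cite{LFed}, and we follow the strategy of that paper, carried out on a graph. For $q>1$ we use the Keith--Zhong theorem \cite{KZ} and a surgery on curves. Iterated modification of curves has been used to prove Poincar\'e inequalities by Eriksson-Bique \cite{EB}.

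\section{Notation and definitions}

\subsection{Upper gradients and Poincar\'e inequalities}
Our general references are \cite{BB,HKST}. The measure $\mu$ is Borel regular and satisfies $0<\mu(2B)\le C_d\mu(B)<\infty$ for every open ball $B$, where $tB(x,r):=B(x,tr)$. Hence for some $Q\ge1$,
\begin{equation}\label{eq:Q}
\mu(B(y,t))\ge C_d^{-2}(t/r)^Q\mu(B(x,r))\quad\text{if }y\in B(x,r),\ 0<t\le r.
\end{equation}
Curves are compact, rectifiable and parametrized by arc length; they may be constant. A Borel function $g\ge0$ is an upper gradient of $u$ in $F$ if $|u(x)-u(y)|\le\int_\gamma g\,ds$ for every nonconstant curve $\gamma$ in $F$ with end points $x,y$. A family of nonconstant curves has $p$-modulus zero if some lower semicontinuous $0\le\rho_0\in L^p(X)$ has infinite integral over each of them. Ignoring such a family gives $p$-weak upper gradients. The space $N^{1,p}(F)$ consists of the $u\in L^p(F)$ that have an upper gradient in $L^p(F)$. Its norm is $\|u\|_{L^p}+\|g_u\|_{L^p}$, where $g_u$ is the minimal $p$-weak upper gradient in $F$.

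A set $A$ is \emph{removable} for $N^{1,p}(X)$ if $\mu(A)=0$ and each $u\in N^{1,p}(X\setminus A)$ agrees a.e.\ with a function in $N^{1,p}(X)$.

The $(1,q)$--Poincar\'e inequality says that
\[
\fint_B|u-u_B|\,d\mu\le C_Pr\Big(\fint_{\lambda B}g^q\,d\mu\Big)^{1/q}
\]
for all balls $B=B(x,r)$, all locally integrable $u$ and all upper gradients $g$ of $u$. Here $u_B$ is the mean of $u$ on $B$. The inequality then also holds for weak upper gradients and for bounded functions defined only on $2\lambda B$. For $X\setminus A$ the definition is the same, with other constants and with upper gradients in $X\setminus A$.

\emph{Throughout, $X$ is complete and has at least two points, $\mu$ is doubling, $X$ supports a $(1,q)$--Poincar\'e inequality, and $1\le q\le p<\infty$.} We call $C_d,C_P,\lambda,q$ the data. Unless otherwise stated, positive constants $C,c$ depend only on the data.

The space $X$ is proper and quasiconvex \cite[Theorem 4.32]{BB}. If $q>1$, the theorem of Keith and Zhong \cite{KZ} gives $q_1\in(1,q)$ such that $X$ supports a $(1,q_1)$--Poincar\'e inequality, with $q_1$ and the constants depending only on the data. If $q=1$, we put $q_1=1$.

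We often use the following consequence of the Arzel\`a--Ascoli theorem. Let $\rho\colon X\to(0,\infty]$ be lower semicontinuous. A sequence of curves in a compact set with $\int_{\gamma_n}\rho\,ds\le t$ has a \emph{limit curve}: a uniform limit of a reparametrized subsequence. Line integrals of nonnegative lower semicontinuous functions are lower semicontinuous under this convergence. For a compact set $E$, a compact or open set $Y$, and $y\in Y$, let
\[
d_{\rho,Y}(E,y):=\inf\Big\{\int_\gamma\rho\,ds\colon \gamma\text{ is a curve in $Y$ from $E$ to $y$}\Big\}.
\]
This function of $y$ is lower semicontinuous for compact $Y$, and hence Borel for open $Y$. Its truncations have the upper gradient $\rho$ in $Y$.

Let $M$ be the noncentered maximal operator. For $0\le f\in L^1(X)$, $0<a<1$ and any ball $B$,
\begin{equation}\label{eq:max}
\fint_B(Mf)^a\,d\mu\le C_a\Big(\frac{\|f\|_{L^1}}{\mu(B)}\Big)^a
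\quad\text{and}\quad
\fint_B(Mf)^a\,d\mu\le C_a\inf_B\,(Mf)^a .
\end{equation}
The first inequality is Kolmogorov's. The second is due to Coifman and Rochberg \cite{CR}. It follows by applying the first to $f\chi_{3B}$ and noting that $\sup_BM(f\chi_{X\setminus3B})\le C\inf_BMf$.

\subsection{Capacities}
We let $\capa_q(N):=\inf\|u\|^q_{N^{1,q}(X)}$ over $u\ge1$ on $N$, and ``$q$-q.e.'' means outside a set with $\capa_q(N)=0$. Such a set has measure zero, and the nonconstant curves meeting it have $q$-modulus zero \cite[Proposition 1.48]{BB}. For $E\subset B$, we let $\rcapa_q(E,2B):=\inf\int_Xg_\psi^q\,d\mu$ over all $\psi\in N^{1,q}(X)$ with $\psi\ge1$ on $E$ and $\psi=0$ outside $2B$. Both are outer capacities \cite[Theorems 5.31 and 6.19]{BB}. If $B=B(x,r)$ with $r<\frac18\diam X$, and $\psi$ is as above, then by \cite[Proposition 6.16, Theorem 5.51]{BB},
\begin{equation}\label{eq:cap}
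c\,\frac{\mu(B)}{r^q}\le\rcapa_q(B,2B)\le C_d\frac{\mu(B)}{r^q},
\qquad \int_X|\psi|^q\,d\mu\le Cr^q\int_Xg_\psi^q\,d\mu .
\end{equation}

\subsection{Oscillation}
We use a median oscillation in the spirit of \cite{Str}. For a measurable, a.e.\ finite $u$ and $0<\theta<1/2$, let $I_\theta(u,B):=[a,b]$ and $\osc_\theta(u,B):=b-a\ge0$, where
\[
a:=\min\{t\colon\mu(B\cap\{u\le t\})\ge\theta\mu(B)\},\qquad
b:=\max\{t\colon\mu(B\cap\{u\ge t\})\ge\theta\mu(B)\}.
\]
The following facts are immediate.
\begin{enumerate}[(O1)]
\item $\mu(B\cap\{u\notin I_\theta(u,B)\})\le2\theta\mu(B)$.
\item $I_\theta(\phi\circ u,B)=\phi(I_\theta(u,B))$ if $\phi$ is continuous and nondecreasing.
\item If $B'\subset B$ and $\theta\mu(B)\le\theta'\mu(B')$, then $I_{\theta'}(u,B')\subset I_\theta(u,B)$.
\item $\theta\osc_\theta(u,B)\le\fint_B|u-u_B|\,d\mu$ if $u\in L^1(B)$.
\end{enumerate}

\section{Preliminary results}

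A measurable set $E$ in a metric measure space $(Z,\varrho,m)$ is \emph{$(\tau,s)$-thick} at $z$ if
\[
m(E\cap B(z,t))\ge\tau m(B(z,t))\quad\text{for all }0<t\le s.
\]
We allow $\varrho$ to take the value $\infty$. The next observation is also used in \cite[Section 3]{LFed}.

\begin{lemma}\label{lem:thick}
Suppose that $0<m(B(z,t))\le\Lambda m(B(z,t/5))<\infty$ for all $z\in Z$ and $t\le s$, and let $H\subset E$. The points of $H$ at which $E$ is not $(\tau,s)$-thick form a set of measure at most $\tau\Lambda\, m(\{\dist(\cdot,H)<s\})$.
\end{lemma}
\begin{proof}
By the $5$-covering lemma, these points are covered by balls $B_i$, centered in $H$ and of radius at most $s$, such that $m(E\cap B_i)<\tau m(B_i)$ and the balls $\frac15B_i$ are disjoint. Now sum over $i$.
\end{proof}

\begin{lemma}\label{lem:null}
If $\capa_q(N)=0$ and $\eps>0$, then there are balls $B'_j$ of radii $r_j'<\eps$ with $N\subset\bigcup_j\frac12B'_j$ and $\sum_j\mu(B'_j)/(r_j')^{q_1}<\eps$.
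\end{lemma}
\begin{proof}
For $q=1$ this is \cite[Theorems 4.3 and 5.1]{HaKi}. Let $q>1$. Since $\capa_q$ is an outer capacity, there is $0\le f\in N^{1,q}(X)$ such that for every $j$, we have $f\ge j$ near $N$. For $x\in N$ we claim that
\[
\limsup_{r\to0}r^{q_1}\fint_{B(x,r)}g_f^q\,d\mu=\infty.
\]
Otherwise the Poincar\'e inequality gives $|f_{B(x,r)}-f_{B(x,r/2)}|=O(r^{1-q_1/q})$, which contradicts $f_{B(x,r)}\to\infty$. As $g_f\in L^q(X)$, the $5$-covering lemma finishes the proof.
\end{proof}

Put $\theta_0:=1/(10C_d^2)$.

\begin{lemma}\label{lem:rough}
Let $\mu(A)=0$. Suppose that for some $\sigma\ge1$ and $c_0>0$, one of the following conditions holds for all balls $B=B(x,r)$.
\begin{enumerate}[\upshape(i)]
\item $c_0\osc_{2\theta_0}(u,B)^p\le r^p\fint_{\sigma B}g^p\,d\mu$ for every measurable, a.e.\ finite $u$ and every upper gradient $g$ of $u$ in $X\setminus A$.
\item $r^p\fint_{\sigma B}\rho^p\,d\mu\ge c_0$ whenever $E_0,E_1\subset B\setminus A$ are disjoint compact sets of measure at least $\theta_0\mu(B)$, and $\rho\colon X\to(0,\infty]$ is lower semicontinuous with $\int_\gamma\rho\,ds\ge1$ for all curves in $X\setminus A$ from $E_0$ to $E_1$.
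\end{enumerate}
Then $X\setminus A$ supports a $(1,p)$--Poincar\'e inequality.
\end{lemma}
\begin{proof}
Condition (ii) implies (i), with $2\sigma$ and $c_0/C_d$ in place of $\sigma$ and $c_0$. Indeed, if $I_{2\theta_0}(u,B)=[a,b]$ with $a<b$, choose $E_0\subset\{u\le a\}$ and $E_1\subset\{u\ge b\}$, and approximate $g/(b-a)$ from above using the Vitali--Carath\'eodory theorem.

Assume (i). If $B'\subset B$ and $\mu(B)\le C_d^2\mu(B')$, then $I_{2\theta_0}(u,B)$ meets $I_{2\theta_0}(u,B')$ by (O1). At a Lebesgue point $x$, the intervals $I_{2\theta_0}(u,B(x,t))$ converge to $u(x)$ as $t\to0$. Let $x,y$ be Lebesgue points and $r=d(x,y)$. Chaining along the balls $B(x,2^{1-k}r)$ and $B(y,2^{-k}r)$, $k\ge0$, gives
\[
|u(x)-u(y)|\le Cc_0^{-1/p}\,r\,\big(M_{2\sigma r}g^p(x)+M_{2\sigma r}g^p(y)\big)^{1/p},
\]
where $M_t$ is the centered maximal operator with radii at most $t$. In any doubling metric measure space, complete or not, the validity of this estimate for all function--upper gradient pairs implies the $(1,p)$--Poincar\'e inequality \cite[Theorem 8.1.7]{HKST}. We apply this to $X\setminus A$.
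\end{proof}

We also quote one implication from \cite[Theorem 5.4]{BBL}.

\begin{theorem}\label{thm:BBL}
If $\mu(A)=0$ and $X\setminus A$ supports a $(1,p)$--Poincar\'e inequality, then $A$ is removable for $N^{1,p}(X)$.
\end{theorem}

\section{A covering inequality}

\begin{theorem}\label{thm:cover}
For every $0<\theta<1/2$ there are $0<\beta<1/2$ and $C,L\ge1$, depending only on $\theta$ and the data, with the following property. Let $B_0=B(x_0,R)$, and let $B_i=B(x_i,r_i)$, $i\ge1$, be at most countably many balls with $r_i\le R$ and $\overline B(x_0,LR)\subset\bigcup_{i\ge1}\frac12B_i$. Then every bounded measurable $u\colon X\to\R$ satisfies
\[
\frac{\mu(B_0)}{R^q}\osc_\theta(u,B_0)^q\le C\sum_{i\ge1}\frac{\mu(B_i)}{r_i^q}\osc_\beta(u,B_i)^q .
\]
\end{theorem}

In this section we write $s_k:=2^{-k}R$.

\subsection{The case $q>1$}
Let $0\le f\in L^1(X)$ with $\|f\|_{L^1}>0$, and put
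\[
h:=4(Mf)^{1/q},\qquad \hh(B):=\inf_Bh .
\]
No constant below depends on $f$, which will be chosen at the end. The function $h$ is lower semicontinuous, $0<\hh(B)<\infty$, and by \eqref{eq:max},
\begin{equation}\label{eq:A1}
\fint_Bh\,d\mu\le\Big(\fint_Bh^{q_1}\,d\mu\Big)^{1/q_1}\le C\hh(B)\quad\text{for all balls }B.
\end{equation}
The first lemma is a known form of the Poincar\'e inequality, cf.\ \cite{Kei}.

\begin{lemma}\label{lem:join}
Any points $x,y$ with $h(x)+h(y)<\infty$ are joined by a curve $\gamma$ of length at most $C_1d(x,y)$ such that $\int_\gamma h\,ds\le C_1d(x,y)(h(x)+h(y))$.
\end{lemma}
\begin{proof}
Let $a=h(x)+h(y)$ and $h_n=a+\min\{h,n\}$. The function $d_{h_n,X}(\{x\},\cdot)$ is Lipschitz by quasiconvexity, and has the upper gradient $h_n$. Apply the $(1,q_1)$--Poincar\'e inequality to it on dyadic balls around $x$ and $y$, and use \eqref{eq:A1}. This gives curves $\gamma_n$ from $x$ to $y$ with $\int_{\gamma_n}h_n\,ds\le Ca\,d(x,y)$. Their lengths are at most $Cd(x,y)$, and a limit curve has the required properties.
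\end{proof}

Fix $\delta:=1/100$. The next lemma lets us leave a given curve and reach a typical point, at a cost hardly larger than that of the arc we discard.

\begin{lemma}\label{lem:exit}
There are $\tau_1,\beta_1,C_2>0$, depending only on the data, with the following property. Let $B=B(z,s)$, let $E\subset B$ be measurable with $\mu(B\setminus E)\le2\beta_1\mu(B)$, and let $\zeta\colon[0,\delta s/2]\to\frac12B$ be a curve with $\int_\zeta h\,ds<\infty$. Then there are $t\in[0,\delta s/2]$ and a curve $\omega$ of length at most $\delta s$ from $\zeta(t)$ to a point $w$, such that $E$ is $(\tau_1,s)$-thick at $w$, $h(w)\le C_2\hh(B)$, and
\[
\int_\omega h\,ds\le\int_{\zeta|_{[0,t]}}h\,ds+\tfrac14\delta s\,\hh(B).
\]
\end{lemma}
\begin{proof}
Let $0<\eps<1/2$, to be fixed below, and let $\eta=1/(2Q)$. Consider $y=\zeta(t)$ with $h(y)<\infty$, and the balls $D_j=B(y,2^{-j}\eps s)\subset B$, $j\ge0$. Choose $w_j\in D_j$ with $h(w_j)\le4\fint_{D_j}h\,d\mu$. The points of $D_0$ violating this inequality fill at most a quarter of $D_0$. Suppose that $\tau_1$ and $\beta_1$ are small in terms of $\eps$ and the data. Then by \eqref{eq:Q} and Lemma \ref{lem:thick}, the same bound holds for $D_0\setminus E$, and for the points of $D_0\cap E$ at which $E$ is not $(\tau_1,s)$-thick. So we may assume that $E$ is $(\tau_1,s)$-thick at $w:=w_0$.

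By \eqref{eq:A1} and \eqref{eq:Q},
\[
h(w_j)\le C\min\{h(y),(2^j/\eps)^Q\hh(B)\}\le C(2^j/\eps)^{1/2}h(y)^{1-\eta}\hh(B)^\eta .
\]
In particular $h(w)\le C\eps^{-Q}\hh(B)$. Join each $w_{j+1}$ to $w_j$ by Lemma \ref{lem:join}. Since $w_j\to y$, we get a curve $\omega$ from $y$ to $w$ of length at most $4C_1\eps s$, with
\[
\int_\omega h\,ds\le C_3\eps^{1/2}s\,h(y)^{1-\eta}\hh(B)^\eta ,
\]
where $C_3$ depends only on the data.

Let $\phi(t):=\delta/4+(s\hh(B))^{-1}\int_{\zeta|_{[0,t]}}h\,ds$, so that $s\phi'(t)=h(\zeta(t))/\hh(B)$ for a.e.\ $t$. It suffices to find such a $t$ with $C_3\eps^{1/2}(s\phi'(t))^{1-\eta}\le\phi(t)$. If there is none, then with $a=1/(1-\eta)>1$ we have $s\phi'\phi^{-a}>(C_3\eps^{1/2})^{-a}$ a.e. Integration gives
\[
\frac\delta2\,(C_3\eps^{1/2})^{-a}\le\int_{\delta/4}^\infty v^{-a}\,dv .
\]
We fix $\eps$ so small that this fails and that $4C_1\eps\le\delta$.
\end{proof}

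Now set
\[
\tau:=\min\Big\{\tau_1,\frac{\theta}{3C_d^4}\Big\},\quad
\beta':=\min\Big\{\beta_1,\frac{\tau}{C_d^2}\Big\},\quad
\beta:=\frac{\beta'}{C_d^3},\quad K:=\frac{2(1+2C_2)}\delta .
\]
Given $u$, let
\[
G_s:=\{z\in X\colon\osc_{\beta'}(u,B(z,s))\le s\,\hh(B(z,s))\}.
\]
Call a curve $\gamma$ \emph{$s$-steep} if there are $a,b\in\R$ such that $\{u\le a\}$ is $(\tau,s)$-thick at its initial point, $\{u\ge b\}$ is $(\tau,s)$-thick at its final point, and
\[
b-a>K\int_\gamma h\,ds+s\min_\gamma h .
\]
An $s$-steep curve is also $s/2$-steep.

\begin{lemma}\label{lem:surgery}
If $\gamma$ is $s$-steep, then there is an $s$-steep curve $\gamma'$ in the closed $\delta s$-neighborhood of $\gamma$ with $\dist(\gamma',G_s)\ge2\delta s$.
\end{lemma}
\begin{proof}
Let $a,b$ be as in the definition. We may assume that $\dist(\gamma,G_s)<3\delta s$. Note first that if a set is $(\tau,s)$-thick at a point of $B(z,s/2)$, then it fills at least the fraction $\tau/C_d^2\ge\beta'$ of $B(z,s)$.

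Suppose that $\gamma$ is shorter than $\delta s$. Then it lies in $B(z,s/2)$ for some $z\in G_s$, and so $b-a\le\osc_{\beta'}(u,B(z,s))\le s\min_\gamma h$. This is impossible. Hence we can divide the domain of $\gamma$ into closed intervals of equal length between $\delta s$ and $2\delta s$.

Mark an interval $J$ if $\dist(\gamma(J),G_s)<3\delta s$, and list the marked intervals in order as $J_1,\dots,J_n$. Pick $z_j\in G_s$ with $\dist(z_j,\gamma(J_j))<3\delta s$, and write
\[
D_j=B(z_j,s),\qquad[a_j,b_j]=I_{\beta'}(u,D_j),\qquad E_j=D_j\cap\{a_j\le u\le b_j\}.
\]
The curve maps $J_j$ and its neighbors into $B(z_j,7\delta s)$. With $S:=s\sum_j\hh(D_j)$, we have
\begin{equation}\label{eq:S}
\sum_{j=1}^n(b_j-a_j)\le S\quad\text{and}\quad\sum_{j=1}^n\int_{\gamma|_{J_j}}h\,ds\ge\delta S .
\end{equation}
Put $b_0:=a$ and $a_{n+1}:=b$, so that
\begin{equation}\label{eq:tele}
b-a=\sum_{j=1}^n(b_j-a_j)+\sum_{j=0}^n(a_{j+1}-b_j).
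\end{equation}
For $0\le j\le n$, let $T_j$ be the union of the unmarked intervals between $J_j$ and $J_{j+1}$. Here $T_0$ precedes $J_1$ and $T_n$ follows $J_n$.

If $T_j$ is empty, then $a_{j+1}\le b_j$. For $j=0$ and $j=n$ this follows from the first observation of the proof. For the other $j$, the ball $\frac12D_j$ lies in $D_j\cap D_{j+1}$ and has at least $C_d^{-2}$ times the measure of either ball. Since $4\beta'C_d^2<1$, (O1) shows that $E_j$ meets $E_{j+1}$.

If $T_j$ is nonempty, we modify $\gamma|_{T_j}$ at each end that touches a marked interval. If $j\ge1$, apply Lemma \ref{lem:exit} to $D_j$, $E_j$ and the initial arc $\zeta$ of length $\delta s/2$. Delete $\zeta|_{[0,t]}$ and attach $\omega$ in its place. If $j<n$, do the same with $D_{j+1}$, $E_{j+1}$ and the final arc, traversed backwards. These two arcs do not overlap.

The resulting curve $\gamma^j$ lies in the closed $\delta s$-neighborhood of $\gamma(T_j)$, so $\dist(\gamma^j,G_s)\ge2\delta s$. The set $\{u\le b_j\}$ is $(\tau,s)$-thick at its initial point, and $\{u\ge a_{j+1}\}$ is so at its final point. Each marked interval touches at most two of the $T_j$, and each $T_j$ touches a marked interval. Lemma \ref{lem:exit} and \eqref{eq:S} therefore give
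\[
\sum_j\int_{\gamma^j}h\,ds\le\int_\gamma h\,ds-\delta S+\tfrac12\delta S,
\qquad\sum_js\min_{\gamma^j}h\le2C_2S .
\]
If no $\gamma^j$ were $s$-steep, then \eqref{eq:tele} would yield
\[
b-a\le S+K\Big(\int_\gamma h\,ds-\tfrac12\delta S\Big)+2C_2S=K\int_\gamma h\,ds,
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cover} for $q>1$]
Let $L=2C_1+2$. We may assume that the right-hand side is finite. For $\eps>0$, take
\[
f:=\eps\chi_{B_0}+\sum_{i\ge1}r_i^{-q}\osc_\beta(u,B_i)^q\chi_{B_i}.
\]
Given $z\in\frac12B_i$, choose $k$ with $r_i/4<s_k\le r_i/2$. Then $B(z,s_k)\subset B_i\subset B(z,8s_k)$, and (O3) shows that $z\in G_{s_k}$. Thus the sets $G_{s_k}$, $k\ge0$, cover $\overline B(x_0,LR)$.

Let $I_\theta(u,B_0)=[a,b]$. By Lemma \ref{lem:thick} and the choice of $\tau$, there are $x,y\in B_0$ at which $\{u\le a\}$ and $\{u\ge b\}$, respectively, are $(\tau,R)$-thick, and such that $h(x),h(y)\le3\theta^{-1}\fint_{B_0}h\,d\mu$. Join them by a curve $\gamma_0$ as in Lemma \ref{lem:join}.

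Suppose that $\gamma_0$ is $R$-steep. Lemma \ref{lem:surgery} then gives $s_k$-steep curves $\gamma_{k+1}$, $k\ge0$, such that $\gamma_{k+1}$ lies within $\delta s_k$ of $\gamma_k$ and $\dist(\gamma_{k+1},G_{s_k})\ge2\delta s_k$. All later curves lie within $\sum_{j>k}\delta s_j=\delta s_k$ of $\gamma_{k+1}$. Hence a cluster point of the initial points of the curves belongs to $\overline B(x_0,LR)$ but to no $G_{s_k}$. This is impossible.

So $\gamma_0$ is not $R$-steep, and by \eqref{eq:max},
\[
b-a\le K\int_{\gamma_0}h\,ds+Rh(x)\le\frac{CR}\theta\fint_{B_0}h\,d\mu\le\frac{CR}\theta\Big(\frac{\|f\|_{L^1}}{\mu(B_0)}\Big)^{1/q}.
\]
Let $\eps\to0$.
\end{proof}

\subsection{The case $q=1$}
Say that a measurable set $E$ \emph{$\theta$-splits} $B$ if both $B\cap E$ and $B\setminus E$ have measure at least $\theta\mu(B)$. The set of $t$ for which $\{u>t\}$ $\theta$-splits $B$ is an interval of length $\osc_\theta(u,B)$.

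\begin{proof}[Proof of Theorem \ref{thm:cover} for $q=1$]
Let $L=9\lambda$. By compactness we may assume that the covering is finite. Let $E$ be a set that $\theta$-splits $B_0$, and let $\mathcal I$ be the set of $i\ge1$ such that $E$ $\beta$-splits $B_i$. By integration over the level sets of $u$, it suffices to derive a contradiction from
\begin{equation}\label{eq:small}
\sum_{i\in\mathcal I}\frac{\mu(B_i)}{r_i}<c_0\frac{\mu(B_0)}R,
\end{equation}
for suitable $\beta,c_0>0$ depending only on $\theta$ and the data.

\emph{Step 1: a graph.}
Let $0<\eps<\min_ir_i/160$, and let $V$ be a maximal $\eps$-separated subset of $X$. Partition $X$ into Borel sets $D_v$, $v\in V$, with $B(v,\eps/2)\subset D_v\subset B(v,\eps)$. For $S\subset V$ put $\widehat S=\bigcup_{v\in S}D_v$ and $m(S)=\mu(\widehat S)$. Join distinct $v,w\in V$ by an edge, written $v\sim w$, if $d(v,w)\le4\eps$. The degrees are at most $C$, and neighbors have comparable masses. Define
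\[
e(S,S'):=\frac1\eps\sum_{v\in S,\ w\in S',\ v\sim w}(m(v)+m(w)),
\]
and let $P(S):=e(S,V\setminus S)$ and $P(S,B):=e(S\cap B,(V\setminus S)\cap B)$.

By \cite[Theorem 4.21]{BB}, $X$ supports a $(\frac1{1-\eta},1)$--Poincar\'e inequality with dilation $2\lambda$, for some $\eta\in(0,1)$ depending only on the data. We claim that for $B=B(x,r)$ with $r\ge\eps$,
\begin{equation}\label{eq:iso}
\bigg(\frac{\min\{\mu(B\cap\widehat S),\mu(B\setminus\widehat S)\}}{\mu(B)}\bigg)^{1-\eta}\le C_4\,\frac{rP(S,5\lambda B)}{\mu(B)} .
\end{equation}
By symmetry we may assume that $\mu(B\cap\widehat S)\le\mu(B)/2$. Let $T$ be the set of points at distance at most $\eps$ from both $\widehat S$ and $X\setminus\widehat S$. If $D_v$ meets $T\cap2\lambda B$, then $v$ lies on an edge counted in $P(S,5\lambda B)$. Hence $\mu(T\cap2\lambda B)\le\eps P(S,5\lambda B)$, which proves \eqref{eq:iso} if $\mu(T\cap B)\ge\mu(B)/4$. Otherwise, the function $(1-\dist(\cdot,\widehat S)/\eps)_+$ vanishes on a quarter of $B$, equals $1$ on $\widehat S$, and has the upper gradient $\chi_T/\eps$. The $(\frac1{1-\eta},1)$--Poincar\'e inequality for this function gives \eqref{eq:iso}.

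\emph{Step 2: removing the split balls.}
A given edge is counted in $P(V\cap B(x_i,t))$ only for $t$ in an interval of length $4\eps$. By averaging, there is $t_i\in[r_i,2r_i]$ with $P(V\cap B(x_i,t_i))\le C\mu(B_i)/r_i$. Let $W_0:=V\cap\bigcup_{i\in\mathcal I}B(x_i,t_i)$. Choose $W\supset W_0$ minimizing $P(W)+m(W)/R$; this is a lower semicontinuous functional on the compact space $\{0,1\}^V$. Comparison with $W_0$ and \eqref{eq:small} give
\begin{equation}\label{eq:W}
RP(W)+m(W)\le Cc_0\mu(B_0).
\end{equation}
Let $Z:=V\setminus W$. For finite $U\subset Z$, comparison with $W\cup U$ gives $e(U,W)\le e(U,Z\setminus U)+m(U)/R$, and so
\begin{equation}\label{eq:min}
P(U)\le2e(U,Z\setminus U)+m(U)/R .
\end{equation}

Equip $Z$ with the path metric $\varrho$ of the induced graph, each edge having length $4\eps$. Then $d\le\varrho$. Denote the open balls of $(Z,\varrho)$ by $U(z,t)$. We claim that
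\begin{equation}\label{eq:vol}
\widehat{U(z,t)}\subset B(z,2t)\quad\text{and}\quad m(U(z,t))\ge c\mu(B(z,t))\quad\text{for }z\in Z,\ \eps\le t\le R.
\end{equation}
Only the second assertion needs proof, and only for $t>8\eps$. Let $n=\lfloor t/(8\eps)\rfloor$ and $B=B(z,t)$. For $j\le n$, let $U_j$ be the set of vertices reached from $z$ in $Z$ by at most $j$ edges, and put $a_j=m(U_j)/\mu(B)$. Then $U_j\subset U(z,t)$ and $\widehat{U_j}\subset B$. We may assume that $a_n\le1/2$ and $C_4a_n^\eta\le1/2$, since otherwise we are done. By \eqref{eq:iso} and \eqref{eq:min}, for $j<n$,
\[
a_j^{1-\eta}\le C\frac t\eps(a_{j+1}-a_j)+C_4a_j\le C\frac t\eps(a_{j+1}-a_j)+\frac12a_j^{1-\eta}.
\]
Since $a_{j+1}\le Ca_j$, it follows that $a_{j+1}^\eta-a_j^\eta\ge\eta a_{j+1}^{\eta-1}(a_{j+1}-a_j)\ge c\eps/t$. Summing over $j$ gives $a_n\ge c$, which proves \eqref{eq:vol}.

By \eqref{eq:vol}, and by the degree bound when $t<5\eps$, Lemma \ref{lem:thick} applies to $(Z,\varrho,m)$ for $s\le R$, with $\Lambda$ depending only on the data. In the rest of the proof, thickness refers to this space.

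\emph{Step 3: a first path.}
Let $E':=\{v\in V\colon\mu(E\cap D_v)\ge m(v)/2\}$, and put $E^+:=Z\cap E'$ and $E^-:=Z\setminus E'$. By the Lebesgue density theorem, the symmetric difference of $E$ and $\widehat{E'}$ has measure at most $\theta\mu(B_0)/4$ in $B_0$, provided that $\eps$ was chosen small enough. Let $Z^\pm$ be the set of vertices of $E^\pm\cap2B_0$ at which $E^\pm$ is $(\tau,R)$-thick. We take $\tau<1/(2\Lambda^2)$ and $c_0$ small in terms of $\theta$ and the data. Then Lemma \ref{lem:thick} and \eqref{eq:W} give
\[
\mu(B_0\cap\widehat{Z^\pm})\ge\theta\mu(B_0)/2 .
\]
Let $S$ be the set of vertices joined to $Z^+$ by a path in $Z\cap5\lambda B_0$. Then $P(S,5\lambda B_0)\le P(W)$. If $S$ missed $Z^-$, then \eqref{eq:iso} and \eqref{eq:W} would give $(\theta/2)^{1-\eta}\le Cc_0$, which is false for small $c_0$. Hence there is a path $\pi_0$ in $Z\cap5\lambda B_0$ from $Z^+$ to $Z^-$.

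\emph{Step 4: descent.}
Call a path in $Z$ \emph{$s$-mixed} if $E^+$ is $(\tau,s)$-thick at its first vertex and $E^-$ is so at its last vertex. Thus $\pi_0$ is $s_0$-mixed.

Suppose that $\pi_k$ is $s_k$-mixed and $s_k\ge4\eps$. Give a vertex $v$ of $\pi_k$ the label $\pm$ if $U(v,s_{k+1})$ contains a vertex at which $E^\pm$ is $(\tau,s_{k+1})$-thick. One of $E^\pm$ carries at least half of the mass of $U(v,s_{k+1})$. So every vertex has at least one label, by Lemma \ref{lem:thick} and $\tau\Lambda^2<1/2$. The first vertex has the label $+$ and the last has the label $-$. Hence there are equal or consecutive vertices with the labels $+$ and $-$. Through them passes an $s_{k+1}$-mixed path $\pi_{k+1}$ of $\varrho$-length at most $2s_{k+1}+4\eps\le4s_{k+1}$.

Stop at the first $n$ with $s_n<4\eps$, and take a vertex $z\in Z$ of $\pi_n$. Consecutive paths meet, so for $1\le k\le n$ all vertices of $\pi_k$ lie within $8s_k$ of $z$. In particular $z\in LB_0$, and so $z\in\frac12B_i$ for some $i$. Choose $k$ with $20s_k\le r_i<40s_k$; then $1\le k<n$. If $x$ is the first vertex of $\pi_k$, then $\widehat{U(x,s_k)}\subset B_i$, and by \eqref{eq:vol},
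\[
\mu(E\cap B_i)\ge\tfrac12m(E^+\cap U(x,s_k))\ge c\tau\mu(B_i).
\]
The last vertex gives the same bound for $B_i\setminus E$. With the choice $\beta:=c\tau$ we get $i\in\mathcal I$. Thus $z\in W_0\subset W$, which contradicts $z\in Z$.
\end{proof}

\section{Proofs of Theorems \ref{thm:density} and \ref{thm:char}}

From now on, $\beta$ and $L$ are the constants given by Theorem \ref{thm:cover} with $\theta=\theta_0$ and with the exponent $q_1$ in place of $q$. This is the $\beta$ used in \eqref{eq:kappa}. Note that $\kappa_p(F,B)$ increases with $F$. By truncation,
\begin{equation}\label{eq:kosc}
\kappa_p(F,B)\osc_\beta(u,B)^p\le r^p\fint_{2\lambda B}g^p\,d\mu
\end{equation}
whenever $B=B(x,r)$ and $g$ is an upper gradient of $u$ in $F\cap2\lambda B$. By (O4) and the Poincar\'e inequality,
\begin{equation}\label{eq:free}
\kappa_p(F,B)\ge\beta^p/(C_dC_P^p)\quad\text{if }2\lambda B\subset F.
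\end{equation}

Both theorems will be deduced from the following proposition.

\begin{proposition}\label{prop:glue}
Let $F\subset X$ be measurable, $B_0=B(x_0,R)$ and $c_0>0$. Let $\capa_q(N)=0$ and $\mu(N')=0$. Suppose that each $z\in\overline B(x_0,LR)\setminus N$ satisfies one of the following:
\begin{enumerate}[\upshape(i)]
\item $\kappa_p(F,B(z,r))\ge c_0$ for some $r\le R/(20\lambda)$;
\item $z\in N'$ and $\limsup_{r\to0}\kappa_p(F,B(z,r))>0$.
\end{enumerate}
Then for every measurable, a.e.\ finite $u$ on $X$ and every upper gradient $g$ of $u$ in $F\cap2LB_0$,
\[
c_0\osc_{\theta_0}(u,B_0)^p\le CR^p\fint_{2LB_0}g^p\,d\mu,
\]
where $C$ depends only on $p$ and the data.
\end{proposition}
\begin{proof}
By truncation and scaling, we may assume that $0\le u\le1$ and $I_{\theta_0}(u,B_0)=[0,1]$. We may also assume that $g\in L^p(X)$ and $g=0$ outside $2LB_0$. Let $0<\eps<R$. Choose decreasing open sets $U_j\supset N'$ with $\int_{U_j}(1+g^p)\,d\mu<2^{-j}\eps$, and put
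\[
w:=c_0^{-1}+\sum_{j\ge1}\chi_{U_j},\qquad f:=wg^p .
\]
Then $\|f\|_{L^1}\le c_0^{-1}\|g\|_{L^p}^p+\eps$, and $w\ge j$ on $U_j$. Each $z\in\overline B(x_0,LR)\setminus N$ is therefore the center of a ball $B_z$ of radius $r_z\le R/(20\lambda)$ such that $w\ge1/\kappa_p(F,B_z)$ on $2\lambda B_z$. By \eqref{eq:kosc},
\begin{equation}\label{eq:good}
\osc_\beta(v,B_z)^p\le r_z^p\fint_{2\lambda B_z}w\tilde g^p\,d\mu
\end{equation}
whenever $\tilde g$ is an upper gradient of $v$ in $F\cap2LB_0$. Let $B'_j$ be the balls given by Lemma \ref{lem:null} for $N$ and $\eps$. For functions with values in $[0,1]$, they contribute at most $\eps$ to the sum in Theorem \ref{thm:cover}.

\emph{Case $p>q_1$.}
Select balls $B_i$ among the $B_z$ so that the $\frac1{10}B_i$ are disjoint and the $\frac12B_i$ cover $\overline B(x_0,LR)\setminus N$. By \eqref{eq:good}, $r_i^{-p}\osc_\beta(u,B_i)^p\le Mf$ on $B_i$. Theorem \ref{thm:cover} for the balls $B_i$ and $B_j'$, followed by \eqref{eq:max}, gives
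\[
\frac{\mu(B_0)}{R^{q_1}}\le C\int_{2LB_0}(Mf)^{q_1/p}\,d\mu+C\eps\le C\mu(B_0)\Big(\frac{\|f\|_{L^1}}{\mu(B_0)}\Big)^{q_1/p}+C\eps .
\]
Let $\eps\to0$.

\emph{Case $p=q_1=1$.}
Select finitely many balls $B_i$ among the $B_z$ so that the $\frac12B_i$ and the $\frac12B_j'$ cover $\overline B(x_0,LR)$. The end points of the intervals $I_\beta(u,B_i)$ divide $[0,1]$ into finitely many intervals. One of these, say $(t,t')$, satisfies $\int_{\{t<u<t'\}}f\,d\mu\le(t'-t)\|f\|_{L^1}$. Put
\[
v:=\min\Big\{1,\frac{(u-t)_+}{t'-t}\Big\},\qquad\tilde g:=g+\frac{g\chi_S}{t'-t},
\]
where $S$ is a Borel set that contains $\{t<u<t'\}$ and differs from it by a null set. By the chain rule along curves with $\int_\gamma g\,ds<\infty$, the function $\tilde g$ is an upper gradient of $v$ in $F\cap2LB_0$. Moreover $\int w\tilde g\,d\mu\le2\|f\|_{L^1}$.

By (O2), $\osc_{\theta_0}(v,B_0)=1$ and each $\osc_\beta(v,B_i)$ is $0$ or $1$. In the latter case \eqref{eq:good} gives $\mu(2\lambda B_i)/r_i\le\int_{2\lambda B_i}w\tilde g\,d\mu$. From the balls with oscillation $1$, select a subfamily such that the $2\lambda B_i$ are disjoint and the $10\lambda B_i$ cover all balls with oscillation $1$. Apply Theorem \ref{thm:cover} to $v$, using the selected balls $20\lambda B_i$, the balls $B_i$ with oscillation $0$, and the balls $B_j'$. We obtain $\mu(B_0)/R\le C\|f\|_{L^1}+C\eps$, and we let $\eps\to0$.
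\end{proof}

\subsection{The density condition}

\begin{lemma}\label{lem:capkappa}
There are $c_*,c_0>0$, depending only on the data, with the following property. Suppose that $r<\frac18\diam X$ and that the quotient in \eqref{eq:density} is less than $c_*$ at $(x,r)$. Then there is an open set $O\supset A\cap B(x,r)$ with $\mu(O)\le\frac12\mu(B(x,r))$, such that
\[
\kappa_q(F,B(z,r/(8\lambda)))\ge c_0
\]
for all $z\in B(x,r/4)$ and all measurable $F\supset B(x,r/2)\setminus O$.
\end{lemma}
\begin{proof}
Write $B=B(x,r)$ and $B'=B(z,r/(8\lambda))$. By outer regularity and \eqref{eq:cap}, there are an open set $O\supset A\cap B$ and a function $\psi\colon X\to[0,1]$ with an upper gradient $g_0$, such that $\psi=1$ on $O$ and
\[
\int_X(\psi^q+r^qg_0^q)\,d\mu\le Cc_*\mu(B).
\]
For small $c_*$ this gives $\mu(O)\le\mu(\{\psi>1/2\})\le\frac12\beta\mu(B')\le\frac12\mu(B)$.

Let $u,g$ be admissible for $\kappa_q(F,B')$, and put $v=(1-\psi)u$. Then $g+g_0$ is an upper gradient of $v$ in all of $2\lambda B'\subset\frac12B$. Indeed, a curve in $2\lambda B'$ that avoids $O$ lies in $F$, and there the claim is clear. If a curve $\gamma$ meets $O$, then $0\le v\le1-\psi\le\int_\gamma g_0\,ds$ at both of its end points. Since $\osc_{\beta/2}(v,B')\ge1/2$, (O4) and the Poincar\'e inequality give
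\[
\frac\beta4\le Cr\Big(\fint_{2\lambda B'}g^q\,d\mu\Big)^{1/q}+Cc_*^{1/q}.
\]
For small $c_*$ the last term can be absorbed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:density}]
Let $N\subset A$ be the exceptional set in \eqref{eq:density}. By Lemma \ref{lem:capkappa}, the lower density of $A$ with respect to the outer measure $\mu$ is at most $1/2$ at each point of $A\setminus N$. The Lebesgue density theorem, applied to a Borel hull of $A$, gives $\mu(A)=0$.

We verify Lemma \ref{lem:rough}(ii) with $p=q$ and $\sigma=2L$. Let $B_0=B(x_0,R)$ and $E_0,E_1,\rho$ be as in that condition. By adding to $\rho$ a lower semicontinuous function of arbitrarily small $L^q$-norm, we may assume that $\int_\gamma\rho\,ds=\infty$ for all nonconstant curves meeting $N$. Let $Y=\overline B(x_0,2LR)$, and let $\Gamma$ be the family of curves in $Y$ from $E_0$ to $E_1$ with $\int_\gamma\rho\,ds\le1/2$. Every curve in $\Gamma$ meets $A':=Y\cap A\setminus N$.

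For each $x\in A'$, fix a radius $r(x)\le R$ to which Lemma \ref{lem:capkappa} applies. Choose inductively
\[
x_i\in A'\setminus\bigcup_{j<i}B(x_j,r_j/8),\qquad r_i:=r(x_i),
\]
with $r_i$ larger than half the supremum of $r(\cdot)$ over the displayed set. For $j<i$ we have $d(x_i,x_j)\ge r_j/8\ge r_i/16$. As $Y$ is compact, either the process stops or $r_i\to0$. In both cases the balls $B(x_i,r_i/8)$ cover $A'$. We may take all $r(x)\le R/20$ from the start.

Let $O_i$ be the open sets given by Lemma \ref{lem:capkappa}. The sets $F_i:=\overline B(x_i,r_i/2)\setminus O_i$ are closed and disjoint from $A$. Put
\[
V_n:=\bigcup_{i\le n}B(x_i,r_i/8)\setminus\bigcup_jF_j .
\]
A compact subset of $B(x_i,r_i/8)$ meets only finitely many $F_j$, because the later centers lie outside this ball and their radii tend to zero. So the sets $V_n$ are open. They increase, and they cover $A'$. For some $n$, every curve in $\Gamma$ meets $V_n$. Otherwise, a limit of curves $\gamma_n\in\Gamma$ avoiding $V_n$ would be a curve in $\Gamma$ avoiding $A'$.

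Let $F:=X\setminus V_n$. Every $z\in X$ satisfies condition (i) of Proposition \ref{prop:glue}, with $p=q$ and a constant depending only on the data. If $z\in B(x_i,r_i/4)$ for some $i\le n$, this follows from Lemma \ref{lem:capkappa}, since $F\supset F_i$. Otherwise $z$ is an interior point of $F$, and \eqref{eq:free} applies.

Define $u:=\min\{1,2d_{\rho,F\cap Y}(E_0,\cdot)\}$ on $F\cap Y$, and $u:=1-\chi_{E_0}$ elsewhere. Then $u$ is a Borel function with the upper gradient $2\rho$ in $F\cap Y$. It equals $0$ on $E_0$, and it equals $1$ on $E_1$ by the choice of $n$. Proposition \ref{prop:glue} gives $R^q\fint_{2LB_0}\rho^q\,d\mu\ge c$, as required.

Thus $X\setminus A$ supports a $(1,q)$--Poincar\'e inequality, and by H\"older's inequality a $(1,p)$--Poincar\'e inequality for all $p\ge q$. Removability follows from Theorem \ref{thm:BBL}.
\end{proof}

\subsection{The characterization}
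We first treat countable unions. For null sets for extremal distances in $\R^n$, the corresponding statement is due to Ntalampekos \cite{Nta}.

\begin{proposition}\label{prop:union}
If $A=\bigcup_{j\ge1}A_j$, where each $A_j$ is closed and removable for $N^{1,p}(X)$, then $X\setminus A$ supports a $(1,p)$--Poincar\'e inequality.
\end{proposition}
\begin{proof}
We begin with an observation. Let $\Om$ be open, and let $f$ be a bounded measurable function with an upper gradient $g\in L^p(\Om)$ in $\Om\setminus A_j$. Then the upper gradient inequality for $(f,g)$ holds on $p$-a.e.\ curve in $\Om$ whose end points lie outside $A_j$. To see this, let $\Om'\Subset\Om$ be open. Multiplying $f$ by a cutoff function and using removability, we find $v\in N^{1,p}(X)$ with $v=f$ a.e.\ in $\Om'$. On the open set $\Om'\setminus A_j$ we have $v=f$ $p$-q.e.\ and $g_v\le g$ a.e., by \cite[Proposition 1.59, Lemmas 2.23 and 2.24]{BB}. Since $\mu(A_j)=0$, the observation follows by exhausting $\Om$.

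We verify Lemma \ref{lem:rough}(ii) with $\sigma=2\lambda$. Let $B=B(x,r)$ and $E_0,E_1,\rho$ be as there. Put $\Om_0:=2\lambda B$; we may assume that $\rho\in L^p(\Om_0)$. For open $\Om\subset\Om_0$, let $\Gamma(\Om)$ be the family of curves in $\Om$ from $E_0$ to $E_1$ with $\int_\gamma\rho\,ds<1/2$. If $\Mod_p\Gamma(\Om)=0$, choose a lower semicontinuous $0\le\rho_0\in L^p(X)$ with infinite integral over these curves. The functions
\[
f_k:=\min\{1/2,d_{\rho+\rho_0/k,\Om}(E_0,\cdot)\}
\]
then equal $0$ on $E_0\cap\Om$ and $1/2$ on $E_1\cap\Om$, and have the upper gradients $\rho+\rho_0/k$ in $\Om$.

Apply this construction to $\Om\setminus A_j$, use the observation, and let $k\to\infty$. We find that $\Mod_p\Gamma(\Om\setminus A_j)=0$ implies $\Mod_p\Gamma(\Om)=0$.

Suppose that $\Mod_p\Gamma(\Om_0)>0$. By the last implication and countable subadditivity, there are open sets $\Om_j$ with $\overline{\Om_j}\subset\Om_{j-1}\setminus A_j$ and $\Mod_p\Gamma(\Om_j)>0$ for all $j\ge1$. A limit of curves $\gamma_j\in\Gamma(\Om_j)$ joins $E_0$ to $E_1$ in $X\setminus A$ and satisfies $\int_\gamma\rho\,ds\le1/2$. This is a contradiction.

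Hence $\Mod_p\Gamma(\Om_0)=0$. Apply (O4) and the Poincar\'e inequality to the functions $f_k$ for $\Om_0$, and let $k\to\infty$. This gives $\theta_0/2\le C_Pr(\fint_{\lambda B}\rho^p\,d\mu)^{1/p}$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:char}]
First let $A$ be any set with $\mu(A)=0$. Clearly (c) implies (d) and (d$'$). Proposition \ref{prop:glue} with $F=X\setminus A$, together with Lemma \ref{lem:rough}(i), shows that (d$'$) implies (b). Theorem \ref{thm:BBL} shows that (b) implies (a).

Assume (a). Modulo equality a.e., $N^{1,p}(X)$ and $N^{1,p}(X\setminus A)$ are Banach spaces \cite[Theorem 1.71, Proposition 1.59]{BB}. Restriction is a bounded bijection between them, so its inverse has a finite norm $C_A$. Let $u,g$ be admissible for $\kappa_p(X\setminus A,B)$, where $B=B(x,r)$ and $g\in L^p(2\lambda B)$. Take a Lipschitz function $0\le\xi\le1$ that equals $1$ on $\lambda B$ and vanishes outside $\frac32\lambda B$. Let $\phi_n(t):=\dist(t,\frac1n\mathbb Z)$, and let $v,v_n\in N^{1,p}(X)$ be the extensions of $\xi u$ and $\xi\,\phi_n\circ u$. Since $0\le\phi_n\le1/n$ and $\phi_n$ is $1$-Lipschitz, the Leibniz rule gives
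\[
\limsup_{n\to\infty}\|g_{v_n}\|_{L^p(X)}\le C_A\|g\|_{L^p(2\lambda B)} .
\]
Up to a null set, $\lambda B$ is a finite union of sets on which $v_n=\pm v+\text{const}$. By locality \cite[Corollary 2.21]{BB}, $g_{v_n}=g_v$ a.e.\ in $\lambda B$. Thus $\|g_v\|_{L^p(\lambda B)}\le C_A\|g\|_{L^p(2\lambda B)}$. Now (O4) and the Poincar\'e inequality for $v$ give
\[
\kappa_p(X\setminus A,B)\ge\frac{\beta^p}{C_d(C_AC_P)^p}.
\]
This is (c), and so (a), (b), (c) and (d$'$) are equivalent.

If $A$ is closed, then (d) implies (d$'$) by \eqref{eq:free}. Finally, let $A$ be a countable union of closed sets $A_j$, and assume (d). Since $\kappa_p(F,B)$ increases with $F$, each $A_j$ satisfies (d), and is therefore removable. Proposition \ref{prop:union} gives (b).
\end{proof}

\section{Discussion}\label{sec:disc}

We first note that the exponent in Theorem \ref{thm:density} is the right one.

\begin{example}
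Let $1\le s<q$, and choose $\alpha$ with $s-1<\alpha<q-1$. The measure $|x|^\alpha\,dx$ on $\R$ is given by an $A_q$ weight, so it is doubling and supports a $(1,q)$--Poincar\'e inequality. The functions $(1-|x|/\eps)_+$ show that $A=\{0\}$ has zero Sobolev and variational $s$-capacity. But $\R\setminus A$ is disconnected and supports no Poincar\'e inequality. Hence neither the density nor the exceptional set in Theorem \ref{thm:density} can be measured with the $s$-capacity. The same applies to the exceptional set in Theorem \ref{thm:char}.
\end{example}

Next we show that testing the density only on $A$ is a real gain, already for $q=1$.

\begin{example}
Start from the unit square in $\R^2$. At step $k\ge2$, replace each square, of side $\ell$ say, by $k^2$ squares of side $\ell/k^2$ centered in the cells of a $k\times k$ grid. Let $H$ be the limit set. Giving each square a mass equal to its side defines a measure of linear growth on $H$, so $\capa_1(H)>0$. For $x\in H$ and $r=\ell/(4k)$, the set $H\cap B(x,r)$ lies in one square of side $4r/k$. So the lower $1$-capacity density of $H$ vanishes at each of its points.

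Place a scaled copy of $H$ in the middle half of each square $[j2^{-m},(j+1)2^{-m}]\times[2^{-m},2^{1-m}]$, $j,m\in\mathbb Z$, and let $A$ be the union of these copies. Theorem \ref{thm:density} applies to $A$.

On the other hand, $A$ is not $1$-thin at any point of the horizontal axis. Passing to the $1$-fine closure does not change the variational $1$-capacity; see \cite[Section 2.3]{L}. At every point of the axis and at every radius, the capacity density of $A$ is therefore at least that of the axis itself. The latter is a constant, and it is at least $c_*$ because a line is not removable. Thus $A$ fails the hypothesis of \cite[Theorem 1.1]{L}, whichever admissible constant is used there.
\end{example}

A set $A$ is $t$-porous if each $x\in A$ admits arbitrarily small $r>0$ with $A\cap B(x,tr)\subset B(x,r)$. Removability results for compact $t$-porous sets with $q>1$ are in \cite{KST}, and for closed ones with $q=1$ in \cite{L}. We can now drop the topological assumption.

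\begin{corollary}
Suppose that $\mu(B(x,r))\le C_0(r/R)^{Q_0}\mu(B(x,R))$ for all $x\in X$ and $0<r\le R<\diam X$, where $Q_0\ge q$ and $Q_0>1$. Then there is $t>1$ such that the conclusions of Theorem \ref{thm:density} hold for every $t$-porous set.
\end{corollary}
\begin{proof}
Let $t=2^k$, and let $x\in A$ and a small $r$ be as in the definition of porosity. Take the radial test function that equals $1$ on $B(x,r)$ and decreases linearly by $1/k$ across each annulus $B(x,2^jr)\setminus B(x,2^{j-1}r)$, $1\le j\le k$. By \eqref{eq:cap}, the quotient in \eqref{eq:density} at the radius $tr$ is at most
\[
CC_0\,k^{-q}\sum_{j=1}^k2^{(j-k)(Q_0-q)} .
\]
This tends to zero as $k\to\infty$.
\end{proof}

Koskela \cite[Theorem A]{Kos} constructed, for each $1<p\le n$, a compact subset of $\R^n$ that is removable for $W^{1,p}$ but for no smaller exponent. Such a set cannot satisfy \eqref{eq:density} with $q=1$. Condition (d) of Theorem \ref{thm:char} does detect it, and so it distinguishes between the exponents.

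Two questions are not settled here. We have not determined the best constants $c_*$ and $\beta$, even in the plane. We also do not know whether (d) alone implies removability for Borel sets that are not $F_\sigma$. For such sets our characterization uses (d$'$).

\end{document}
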